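\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Lor}{{\mathcal L}_+^\uparrow}
\newcommand{\Gf}{{\mathfrak G}}
\newcommand{\Vf}{{\mathfrak V}}
\newcommand{\Es}{{\mathsf E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Gauge bridges in arbitrary theories of the electromagnetic field.
Positive energy and Lorentz symmetry}
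\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
The automorphisms of the universal algebra of the electromagnetic field
which describe gauge bridges between static charges are studied in
representations with arbitrary dynamics. Buchholz, Ciolli, Ruzzi and Vasselli
proved, by means of the free field, that they are outer. It is shown here
that they are not unitarily implemented in any vacuum representation,
in any positive energy representation based on a vacuum, or in any factorial,
Lorentz covariant representation of positive energy. They map each of these
to a representation which is disjoint from all representations
of positive energy. No regularity or linearity of the field is assumed.
For vacuum representations the implementation problem is solved completely:
a non-trivial shift of the potential by a localized solution of the wave
equation is implemented if and only if the solution is a photon wave function
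and the vacuum state contains the free field as a factor.
Examples show that Lorentz symmetry is indispensable, that the
disjointness need not hold locally, and that it does not follow from
Gauss' law alone.

\section{Introduction}
\label{sec1}

We study in this article whether the gauge bridges between static electric
charges can be created by the electromagnetic field once a dynamics has been
chosen. The framework is the universal C*-algebra $\Vf$ of Buchholz, Ciolli,
Ruzzi and Vasselli \cite{I}, in which a particular theory is singled out
by a representation. In \cite{III} these authors described gauge bridges by
automorphisms $\beta_m$ of $\Vf$ and proved that they are outer. The reason
is that $\beta_m$ shifts the electric flux through closed surfaces, whereas
this flux vanishes in the vacuum representation of the free field.

\medskip
That result excludes a unitary which creates the bridge in all theories at
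once. It leaves open whether such a unitary exists in a given theory with a
quantum current, where the flux fluctuates. Nor does outerness on $\Vf$
distinguish bridges from radiation: the algebra has a
character which sends all of its generators to $1$, so every non-trivial
shift of the field is outer. One is thus led to ask for which $m$ and in
which representations $\beta_m$ is unitarily implemented.

\medskip
The answers known to us concern special models. In \cite{Str} it was shown,
for fields with canonical commutation relations at fixed time, that
bridges are not limits of observable operations. In the sequels
\cite{Gauss,Cones} to \cite{III} it was shown that they map the free vacuum
representation to disjoint representations, in which the translations are not
implemented. In these arguments the flux, respectively the current,
is central.

\medskip
We remove all assumptions on the dynamics. Given positivity of the energy and
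Lorentz symmetry, either of the representation or merely of an underlying
vacuum, we prove that $\beta_m$ leads out of the class of positive energy
representations unless $m$ is a photon wave function
(Theorem~\ref{t.main}). This condition on $m$ is optimal, and no gauge bridge
satisfies it. We also determine all vacuum representations in which the
remaining automorphisms are implemented (Theorem~\ref{t.vac}).
The arguments involve only the unitary generators of $\Vf$. So they cover
non-regular representations and the non-linear fields of \cite{II}, where the
tools of Wightman theory are not available.

\medskip
Three older ideas enter. The first is that positivity of the energy fixes
the correlations of operators which commute up to a phase. It
underlies the uniqueness theorems for the vacuum of linear fields,
cf.\ Weinless \cite{Wl}. The second is the construction of ground states
from translates of states of finite energy, cf.\ \cite{BuFr,BuWa}. The third
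is that null rotations add arbitrary multiples of the momentum to a
polarization vector, which is the source of Weinberg's derivation of charge
conservation \cite{Wb} and is closely related to Strocchi's obstruction to
covariant potentials \cite{St}. We can combine them thanks to an
automatic continuity property of implementing operators, Lemma~\ref{l.cont}.

\medskip
Section~\ref{sec2} contains the setting and the statement of the results.
Consequences of the spectrum condition are derived in Sect.~\ref{sec3} and
combined with Lorentz symmetry in Sect.~\ref{sec4}. Vacuum representations
are treated in Sect.~\ref{sec5}. Examples marking the limits of the results
are given in Sect.~\ref{sec6}, followed by some concluding remarks.

\section{The universal algebra}
\label{sec2}

Let $\Cc_1(\RR^4)$ be the space of real, vector-valued test functions with
compact support and zero divergence. It contains the divergences $\delta f$
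of all real, skew-tensor-valued test functions $f$ with compact support.
Following \cite{I,III}, let $\Gf_0$ be the group generated by symbols
$V(a,g)$, $a\in\RR$, $g\in\Cc_1(\RR^4)$, with the relations
\begin{gather*}
V(a_1,g)V(a_2,g)=V(a_1+a_2,g)\,,\\
V(a_1,\delta f_1)V(a_2,\delta f_2)=V(1,a_1\delta f_1+a_2\delta f_2)
\quad\text{if}\quad \supp f_1\perp\supp f_2\,,
\end{gather*}
and the requirement that the group commutator of $V(a_1,g_1)$ and
$V(a_2,g_2)$ be central if $\supp g_1\perp\supp g_2$. Here $\perp$ means
spacelike separation. The universal algebra $\Vf$ is the maximal
C*-completion of the group algebra of $\Gf_0$, so its states are the
normalized positive definite functions on $\Gf_0$. The proper orthochronous
Poincar\'e group acts by $\alpha_P(V(a,g))=V(a,g_P)$, where
$g_P(x)=Lg(L^{-1}(x-y))$ for $P=(L,y)$. The relations show that
$V(a,g)\mapsto ag$ extends to a homomorphism
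$\gamma:\Gf_0\to\Cc_1(\RR^4)$.

\medskip
We use the metric $(+,-,-,-)$ and put $\hat g(p)=\int\! dx\,e^{ipx}g(x)$.
Let $C=\{p: p_0=|\bm p|>0\}$, equipped with the invariant measure
$d\mu=(2\pi)^{-3}d\bm p/2|\bm p|$. For functions $u,v:C\to\CC^4$ we write,
whenever the integral converges absolutely,
\[
\la u,v\ra\doteq-\int_C d\mu(p)\,\overline{u^\nu(p)}\,v_\nu(p)\,.
\]
The functions satisfying $p\,u(p)=0$ almost everywhere and
$\|u\|^2\doteq\la u,u\ra<\infty$ form, modulo null vectors, the one-photon
Hilbert space $\Kc$. It is the sum of two inequivalent irreducible
representations of the Poincar\'e group, of helicity $\pm1$.

\medskip
Let $M(\RR^4)$ be the space of all real, vector-valued distributions with
compact support; it includes the densities considered in \cite{III}.
In scalar products we identify its elements with the restrictions of
their Fourier transforms to $C$. For $m\in M(\RR^4)$, and likewise for
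$m\in\Kc$, we put
\be\label{e.beta}
\varphi_m(g)\doteq2\,\mathrm{Im}\,\la m,g\ra\,,\qquad
\beta_m(V)\doteq e^{i\varphi_m(\gamma(V))}\,V\,,\quad V\in\Gf_0\,.
\ee
The maps $\beta_m$ extend to automorphisms of $\Vf$ which satisfy
$\beta_m\beta_n=\beta_{m+n}$ and $\alpha_P\beta_m=\beta_{m_P}\alpha_P$.
For $m\in M(\RR^4)$ one has
$\varphi_m(g)=\int\! dxdy\,m^\nu(x)\Delta(x-y)g_\nu(y)$ with the Pauli-Jordan
function $\Delta(x)=2\int\! d\mu(p)\sin(px)$. So these are the automorphisms
introduced in \cite{III}.

\medskip\noindent
\textbf{Definition:} An element $m\in M(\RR^4)$ is \emph{radiative} if
$\hat m\upharpoonright C$ belongs to $\Kc$. It \emph{carries charges} if
$p\,\hat m(p)$ does not vanish identically on $C$. It is a \emph{gauge bridge}
if
\be\label{e.bridge}
\partial_\nu m^\nu(x)=q\big(\vartheta(c_1-x)-\vartheta(c_2-x)\big)\,,
\ee
where $q\neq0$, $c_1\perp c_2$, and $\vartheta$ is a probability measure with
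compact support.

\medskip
Elements carrying charges are not radiative. Every gauge bridge carries
charges, because
$|p\,\hat m(p)|=|q\,(e^{ipc_1}-e^{ipc_2})\,\hat\vartheta(-p)|$
is non-zero for small $p\in C$ with $p(c_1-c_2)\neq0$.

\medskip
We turn to representations. A unitary $T$ implements $\beta_m$ in the
representation $(\pi,\Hc)$ if $T\pi(\,\cdot\,)T^*=\pi\beta_m$.
The representation has \emph{positive energy} if the translations are
implemented by a continuous unitary representation $U$ of $\RR^4$ with
spectrum in the closed forward cone $\overline V_+$. We then fix such a $U$,
write $A(x)\doteq U(x)AU(x)^*$, and denote by $\Pi_E$ the spectral projection
for energies not exceeding $E$. As in \cite{I}, a \emph{vacuum state} is a
pure, Poincar\'e invariant state for which the canonical unitary
representation of the Poincar\'e group is continuous and satisfies the
spectrum condition. By locality and purity, its GNS vector spans the space of
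translation invariant vectors \cite{Ha}.

\medskip\noindent
\textbf{Definition:} A positive energy representation $\pi$ is \emph{physical}
if it satisfies at least one of the following conditions.
\begin{itemize}
\item[(L)] It is factorial, and $\pi\alpha_L$ is quasi-equivalent to $\pi$
for all $L\in\Lor$.
\item[(V)] It is \emph{based on} some vacuum state $\omega$. This means that
for each non-zero central projection $Z\in\pi(\Vf)''$ there is an $E$ such
that $\omega$ is a weak-* limit of states given by density matrices with
range in $\Pi_EZ\Hc$.
\end{itemize}

Vacuum representations satisfy both conditions. Condition (V) holds whenever
$\pi(\alpha_x(A))\to\omega(A)1$ weakly, $A\in\Vf$, along some net of
translations, i.e.\ whenever the states look like the vacuum from afar. It
does not require Lorentz covariance of $\pi$, which is known to fail in
electrically charged sectors \cite{Bu}.

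\begin{theorem}\label{t.main}
Let $\pi$ be a physical representation. If $m\in M(\RR^4)$ is not radiative,
in particular if it is a gauge bridge, then $\pi\beta_m$ is disjoint from
every positive energy representation of $\Vf$.
\end{theorem}

The condition on $m$ cannot be relaxed. Let $W(u)$, $u\in\Kc$, be the Weyl
operators on the Fock space over $\Kc$, with
$W(u)W(v)=e^{-i\,\mathrm{Im}\la u,v\ra}W(u+v)$ and vacuum expectation values
$e^{-\|u\|^2/2}$. For $\lambda>0$ the free field of strength $\lambda$ is the
vacuum representation $\pi_\lambda(V(a,g))\doteq W(a\sqrt\lambda\,g)$. There
$\beta_u$ is implemented by $W(-u/\sqrt\lambda)$ for all $u\in\Kc$. The
corresponding vacuum state $\omega_\lambda$ vanishes nowhere on $\Gf_0$ and
satisfies
\be\label{e.free}
\omega_\lambda(V^*V')=\overline{\omega_\lambda(V)}\,\omega_\lambda(V')\,
e^{\lambda\la\gamma(V),\gamma(V')\ra}\,,\qquad V,V'\in\Gf_0\,.
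\ee

\begin{corollary}\label{c.main}
Let $m,n\in M(\RR^4)$.
\begin{itemize}
\item[(i)] The automorphism $\beta_m$ is unitarily implemented in some
physical representation if and only if $m$ is radiative.
\item[(ii)] If $\pi$ is physical and $m-n$ is not radiative, then
$\pi\beta_m$ and $\pi\beta_n$ are disjoint.
\item[(iii)] If $\pi$ is physical and $m$ carries charges, then no translation
$x\neq0$ is unitarily implemented in $\pi\beta_m$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) follows from the theorem and the preceding remark. For (ii) compose
the disjoint representations $\pi\beta_{m-n}$ and $\pi$ with $\beta_n$. For
(iii) note that $\pi\beta_m\alpha_x=\pi\alpha_x\beta_{m_{-x}}$ is equivalent to
$\pi\beta_{m_{-x}}$. Since $e^{-ipx}\neq1$ for almost all $p\in C$, the
difference $m-m_{-x}$ carries charges, and (ii) applies.
\end{proof}

Our second result shows that the free field is the only source of
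implementing operators in vacuum representations.

\medskip\noindent
\textbf{Definition:} A state $\omega$ \emph{has a free factor} if there are
a number $\lambda>0$ and a state $\omega'$ on $\Vf$ such that
$\omega(V)=\omega_\lambda(V)\,\omega'(V)$ for all $V\in\Gf_0$. In other words,
the electromagnetic field is the sum of a free field and an independent
remainder.

\begin{theorem}\label{t.vac}
Let $\omega$ be a vacuum state.
\begin{itemize}
\item[(i)] If $\omega$ has a free factor, then $\beta_m$, $m\in M(\RR^4)$, is
unitarily implemented in its GNS representation if and only if $m$ is
radiative.
\item[(ii)] If $\omega$ has no free factor, let $\pi$ be any positive energy
representation based on $\omega$. Then $\pi\beta_m$ is disjoint from every
positive energy representation for all $m\in M(\RR^4)$ with
$\beta_m\neq\mathrm{id}$.
\end{itemize}
\end{theorem}

We shall use two known facts. The first is Borchers' theorem \cite{Bo}: if a
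von Neumann algebra $\Nc$ is stable under the adjoint action of a continuous
unitary representation $U$ of $\RR^4$ with spectrum in $\overline V_+$, there
is a representation with the same properties and values in $\Nc$ which induces
the same automorphisms of $\Nc$. In particular, $U$ commutes with the center
of $\Nc$. The second is that two pure states at norm distance less than $2$
induce unitarily equivalent representations.

\section{Positivity of the energy}
\label{sec3}

Let $\Bc_\pm$ be the Banach algebras of functions
$x\mapsto\int d\nu(p)\,e^{\pm ipx}$, where $\nu$ is a finite complex measure
on $\overline V_+$ and the norm is the total variation. By uniqueness of the
Fourier transform,
\be\label{e.liou}
\Bc_+\cap\Bc_-=\CC\,1\,.
\ee
This fact determines the correlations of operators which commute up to the
phases appearing in \eqref{e.beta}.

\begin{lemma}\label{l.fact}
Let $U$ be a unitary representation of $\RR^4$ which is continuous, with
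spectrum in $\overline V_+$, on a closed invariant subspace $\Hc_+$. Let $\Es$
be its spectral measure there, extended by $0$ on $\Hc_+^\perp$, and let
$\Omega,\Xi\in\Hc_+$ be invariant vectors. Let $T,Y$ be unitaries such that
$T\Hc_+=\Hc_+$ and
\[
T(x)\,Y=e^{i\varphi_{n_x}(g)}\,Y\,T(x)\,,\qquad x\in\RR^4\,,
\]
where $g\in\Cc_1(\RR^4)$ and $n\in M(\RR^4)$ or $n\in\Kc$. Put
$c\doteq\la\Es(\{0\})T^*\Xi,Y\Omega\ra$. Then, for all Borel sets
$B\subset C$,
\be\label{e.fact}
\la T^*\Xi,Y\Omega\ra=c\,e^{\la n,g\ra}\,,\qquad
\la\Es(B)T^*\Xi,Y\Omega\ra=c\,\la n,1_B\,g\ra\,.
\ee
\end{lemma}
\begin{proof}
The functions
\begin{align*}
F_-(x)&\doteq\la\Xi,T(x)Y\Omega\ra=\la U(x)T^*\Xi,Y\Omega\ra\,,\\
F_+(x)&\doteq\la\Xi,YT(x)\Omega\ra=\la Y^*\Xi,U(x)T\Omega\ra
\end{align*}
lie in $\Bc_-$ and $\Bc_+$, respectively, and so do $x\mapsto\la n_x,g\ra$ and
$x\mapsto\la g,n_x\ra$. Since
$i\varphi_{n_x}(g)=\la n_x,g\ra-\la g,n_x\ra$, we have
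\[
F_-(x)\,e^{-\la n_x,g\ra}=F_+(x)\,e^{-\la g,n_x\ra}\,.
\]
By \eqref{e.liou} both sides equal a constant $c'$. Hence the measure
$\la\Es(\,\cdot\,)T^*\Xi,Y\Omega\ra$ is $c'$ times the convolution exponential
of the measure $B\mapsto\la n,1_B\,g\ra$ on $C$. The latter is absolutely
continuous with respect to $\mu$, and a sum of vectors in $C$ which are not
all parallel is timelike. So its convolution powers of order at least two
vanish on $C\cup\{0\}$. It follows that $c'=c$ and that \eqref{e.fact} holds.
\end{proof}

The next lemma says that such commutation relations enforce a continuity which
is uniform on states of bounded energy. It will allow us to pass to limits of
these states.

\begin{lemma}\label{l.cont}
Let $U$ be a continuous unitary representation of $\RR^4$ with spectrum in
$\overline V_+$, let $S$ be a unitary, and let $\Zc$ be an abelian von Neumann
algebra commuting with $U$ and $S$. Suppose that
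\[
S^*S(x)=\sigma(x)\,S(x)S^*\,,\qquad\sigma(x)\in\Zc\,,\quad x\in\RR^4\,.
\]
Then there is a non-zero projection $Z\in\Zc$ such that
$x\mapsto S(x)\Pi_EZ$ is norm continuous for every $E$.
\end{lemma}
\begin{proof}
Pick a unit vector $\Psi_0\in\Pi_{E_0}\Hc$ for some $E_0$ and let
$Q\leq\Pi_{E_0}$ be the projection onto the closure of $\Zc\Psi_0$. The algebra
$\Zc Q$ is maximal abelian on $Q\Hc$ and isomorphic to $L^\infty$ of a
probability space. So $QXQ\in\Zc Q$ for all $X\in\Zc'$. The positive elements
\[
QS^*(1-\Pi_R)SQ+QS(1-\Pi_R)S^*Q\in\Zc Q
\]
decrease to $0$ as the integer $R$ tends to infinity. By Egorov's theorem
they converge in norm on some non-zero projection $ZQ$, where $Z\in\Zc$ is a
projection. We take $Z$ under the support of $\Psi_0$ in $\Zc$, so that
multiplication by $Q$ is isometric on $\Zc Z$. Thus
\be\label{e.tails}
\|(1-\Pi_R)SQZ\|\to0\,,\qquad\|(1-\Pi_R)S^*QZ\|\to0\,.
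\ee

Let $e$ be a positive timelike vector and $U(te)=e^{itH}$. The generator $H$
is positive, and it is bounded on each space $\Pi_E\Hc$. Given $E\geq E_0$,
put
\begin{align*}
A_+(\zeta)&\doteq\Pi_E\,S^*e^{i\zeta H}S\,(e^{-i\zeta H}\Pi_E)\,,
&&\mathrm{Im}\,\zeta\geq0\,,\\
A_-(\zeta)&\doteq(\Pi_Ee^{i\zeta H})\,Se^{-i\zeta H}S^*\,\Pi_E\,,
&&\mathrm{Im}\,\zeta\leq0\,.
\end{align*}
These functions have values in $\Zc'$. They are weakly continuous on the closed
half planes and analytic in their interiors, and $A_+(t)=\sigma(te)A_-(t)$ for
real $t$. Define $a_\pm(\zeta)\in\Zc Z$ by $a_\pm(\zeta)Q=QA_\pm(\zeta)QZ$.
Then also $a_+(t)=\sigma(te)a_-(t)$. By \eqref{e.tails}, the functions
$\zeta\mapsto ZQS^*e^{i\zeta H}$ and $\zeta\mapsto e^{-i\zeta H}S^*QZ$ are norm
continuous on the respective closed half planes, hence so are $a_\pm$. Since
$a_\pm(0)=Z$, they are invertible in $\Zc Z$ for small $|\zeta|$.

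The functions $a_+^{-1}A_+$ and $a_-^{-1}A_-$ are therefore analytic in two
opposite half discs and have the same weakly continuous boundary values on the
common diameter. By Morera's theorem they form an analytic function on the
disc, which is in particular norm continuous. Multiplying by $a_+$, we find
that $A_+(t)Z\to\Pi_EZ$ in norm as $t\to0$. Putting
$d(x)\doteq\|(S(x)-S)\Pi_EZ\|$, we obtain
\[
d(te)^2=\|(2\Pi_E-A_+(t)-A_+(t)^*)Z\|\to0\,.
\]
Now $\|(S(x+y)-S(y))\Pi_EZ\|=d(x)$, so $d$ is subadditive. As $Z$ does not
depend on $e$ and the positive timelike vectors span $\RR^4$, the statement
follows.
\end{proof}

For $m\in M(\RR^4)$ and $s,t\in\RR$, let $m^{s,t}\in M(\RR^4)$ be the second
difference in time with Fourier transform
\[
p\mapsto(e^{itp_0}-1)(1-e^{isp_0})\,\hat m(p)\,.
\]

\begin{lemma}\label{l.inner}
Let $\pi$ have positive energy, and suppose that $\pi\beta_m$ fails to be
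disjoint from some positive energy representation. Let $s\in\RR$.
\begin{itemize}
\item[(i)] There are a non-zero central projection $Z$ of
$\Mc\doteq\pi(\Vf)''$ and unitaries $T_t$ of $\Mc Z$, $t\in\RR$, such that
$T_t$ implements $\beta_{m^{s,t}}$ in the subrepresentation $Z\pi$ and
$\lim_{t\to0}\|(T_t-Z)\Pi_E\|=0$ for every $E$.
\item[(ii)] If $\pi$ is based on the vacuum state $\omega$, then
$\beta_{m^{s,t}}$ is unitarily implemented in the GNS representation of
$\omega$ for all sufficiently small $|t|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By assumption there are a positive energy representation $\pi'$, a
non-zero central projection $Z_1\in\Mc$ and a normal homomorphism $\theta$ of
$\pi'(\Vf)''$ onto $\Mc Z_1$ with $\theta\pi'=Z_1\pi\beta_m$. Since $Z_1$
commutes with $U$, we may assume that $Z_1=1$. Borchers' theorem, applied to
$\pi$ and $\pi'$, yields unitaries $U_1(y),U_2(y)\in\Mc$ implementing
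$\alpha_y$ in $\pi$ and in $\pi\beta_m$, respectively. Let $y=(s,\bm0)$. Then
$S\doteq U_2(y)U_1(y)^*$ implements in $\pi$ the automorphism
\[
\beta_m\alpha_y\beta_m^{-1}\alpha_y^{-1}=\beta_l\,,\qquad l\doteq m-m_y\,,
\]
and $S(x)\in\Mc$ implements $\beta_{l_x}$. These automorphisms commute, so the
group commutators of $S^*$ and $S(x)$ lie in the center of $\Mc$.
Lemma~\ref{l.cont} provides $Z$, and $T_t\doteq S^*S(t,\bm0)Z$ has the stated
properties.

(ii) Choose $E$ for this $Z$ as in condition (V), and let $|t|$ be so small
that $\|(T_t^*-Z)\Pi_E\|=\|(T_t-Z)\Pi_E\|\leq1/2$. Every state $\omega_1$ given
by a density matrix with range in $\Pi_EZ\Hc$ then satisfies
$\|\omega_1\beta_{m^{s,t}}-\omega_1\|\leq1$. This bound is preserved under
weak-* limits, so it holds for the pure state $\omega$.
\end{proof}

The passage to differences entails no loss of information.

\begin{lemma}\label{l.diff}
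Let $m\in M(\RR^4)$. If for each $s$ the elements $m^{s,t}$ are radiative for
all sufficiently small $|t|$, then $m$ is radiative.
\end{lemma}
\begin{proof}
It suffices to apply twice the following assertion: if $l\in M(\RR^4)$ and
$(e^{itp_0}-1)\hat l\in\Kc$ for all $t$ in an open interval, then $l$ is
radiative. Clearly $p\,\hat l(p)=0$ on $C$. So
$d\nu\doteq-\overline{\hat l(p)}\,\hat l(p)\,d\mu$ is a positive measure which
is finite on bounded sets. The function
$t\mapsto\int d\nu\,(1-\cos tp_0)$ is finite on the interval, hence bounded on
a set $I$ of finite, positive Lebesgue measure $|I|$. By the Riemann-Lebesgue
lemma, $\int_Idt\,(1-\cos tp_0)\geq|I|/2$ for large $p_0$. Integrating over
$I$, we see that $\nu$ is finite.
\end{proof}

\section{Lorentz symmetry}
\label{sec4}

In this section we prove Theorem~\ref{t.main}. We begin with the geometric
part of the argument. Let us call $g\in\Cc_1(\RR^4)$ \emph{linearly polarized}
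if $\|g\|\neq0$ and each $\hat g(p)$ is a complex multiple of a real vector.
An example is $(0,\partial_2h,-\partial_1h,0)$, where $h$ is a real test
function with non-zero integral. If $g$ is linearly polarized, so is $g-g_y$
for $y\neq0$.

\begin{lemma}\label{l.lor}
Let $n\in M(\RR^4)$ and let $g$ be linearly polarized. Suppose that there are
finite positive measures $\nu,\nu'$ on $C$ such that
\be\label{e.bound}
|\la n_L,1_B\,g\ra|^2\leq\nu(L^{-1}B)\,\nu'(B)
\ee
for all $L\in\Lor$ and all Borel sets $B\subset C$. Then $n$ is radiative.
\end{lemma}
\begin{proof}
Let $\rho,\rho'\in L^1(\mu)$ be finite Borel densities of the absolutely
continuous parts of $\nu,\nu'$. Since $\mu$ is invariant, the differentiation
theorem for measures gives, for each $L$ and almost all $k\in C$,
\[
\big|\overline{\hat n(L^{-1}k)}\;L^{-1}\hat g(k)\big|^2
\leq\rho(L^{-1}k)\,\rho'(k)\,.
\]
By Fubini's theorem, for almost all $k$ this holds for almost all $L$ with
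respect to Haar measure. We fix such a $k$ for which $\hat g(k)$ is a non-zero
multiple of a real vector $\epsilon_0$ with $\epsilon_0^2=-1$; these $k$ form a
set of positive measure. Note that $k\epsilon_0=0$.

The group $\Lor$ acts transitively on the manifold of pairs
$(p,\epsilon)\in C\times\RR^4$ with $p\epsilon=0$ and $\epsilon^2=-1$. Indeed,
it is transitive on $C$, the rotations fixing $p$ turn the transversal part of
$\epsilon$, and the null rotations fixing $p$ add arbitrary multiples of $p$
to $\epsilon$. So there is a constant $K$ such that
\be\label{e.pol}
|\hat n(p)\,\epsilon|^2\leq K\rho(p)
\ee
for almost all pairs. By Fubini's theorem and continuity in $\epsilon$, for
almost all $p$ this holds for all admissible $\epsilon$. Replacing $\epsilon$
by $\epsilon+rp$ and letting $r\to\infty$, we get $p\,\hat n(p)=0$. Adding
\eqref{e.pol} for two orthogonal vectors $\epsilon$ then gives
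$-\overline{\hat n(p)}\,\hat n(p)\leq2K\rho(p)$, which is integrable.
\end{proof}

To establish the bound \eqref{e.bound} we need an invariant state. In the next
two lemmas $\pi$ is a factorial representation of positive energy,
$\Mc=\pi(\Vf)''$, and $\Gamma$ is the group of all unitaries in $\Mc$ which
implement some $\beta_n$, $n\in M(\RR^4)$. This group is stable under
translations, and any two of its elements commute up to a phase factor.

\medskip
Fix an invariant mean on $\RR^4$ and let $\overline A\in\Mc$ be the weak mean of
$x\mapsto A(x)$, $A\in\Mc$. Any unit vector $\Psi\in\Pi_E\Hc$ defines a
translation invariant state $\overline\omega(A)\doteq\la\Psi,\overline A\Psi\ra$
on the C*-algebra $\Mc$. Let $\overline\pi$ be its GNS representation, with
cyclic vector $\Omega$ and canonical representation $\overline U$ of the
translations. The latter need not be continuous. By construction,
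\be\label{e.mean}
\|\overline\pi(A)\Omega\|\leq\sup_x\|AU(x)\Psi\|\leq\|A\Pi_E\|\,,
\qquad A\in\Mc\,.
\ee

\begin{lemma}\label{l.mean}
On the closed linear span $\Hc_+$ of $\overline\pi(\Gamma)\Omega$, the
representation $\overline U$ is continuous and has spectrum in
$\overline V_+$.
\end{lemma}
\begin{proof}
Let $S\in\Gamma$ implement $\beta_n$. By Lemma~\ref{l.cont} with $\Zc=\CC1$,
the map $x\mapsto S(x)\Pi_E$ is norm continuous. So continuity follows from
\eqref{e.mean}.

For $V\in\Gf_0$ one has $\|[S(x),\pi(V)]\|\leq|\varphi_{n_x}(\gamma(V))|$. The
right hand side is the modulus of the Fourier transform of a finite measure
without atoms, so its mean vanishes by Wiener's lemma. Hence $\overline S$ is
central, i.e.\ a multiple of $1$. Consequently
$\overline\omega\upharpoonright\Gamma$ does not depend on $\Psi$ and $E$.

If $p\notin\overline V_+$, there are a positive timelike $e$ and an $\eta>0$
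with $ep<-\eta$. Let $f$ be any Schwartz function such that $\hat f$ has
support in $\{k:ek<-\eta\}$, and put $S(f)\doteq\int\! dx\,f(x)S(x)$. By
\eqref{e.mean} and the norm continuity just noted,
\[
\overline\pi(S(f))\,\Omega=\int\! dx\,f(x)\,\overline U(x)\,
\overline\pi(S)\,\Omega\,.
\]
The norm of the right hand side depends only on
$\overline\omega\upharpoonright\Gamma$, so it can be computed with any $\Psi$ of
bounded energy. We take $\Psi$ in the spectral subspace where the generator of
$t\mapsto U(te)$ exceeds its infimum by at most $\eta/2$. This subspace is
non-zero, translation invariant and of bounded energy. It is annihilated by
$S(f)$, which lowers the spectral values of that generator by at least $\eta$.
So the vector vanishes by \eqref{e.mean}, and $p$ is not in the spectrum.
\end{proof}

The state $\overline\omega$ might vanish on the generators of $\Vf$. We
therefore replace them by unitaries having the same commutation relations with
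$\Gamma$, but better continuity properties. A unitary $Y\in\Mc$ is said to be
\emph{of type} $g\in\Cc_1(\RR^4)$ if $SYS^*=e^{i\varphi_n(g)}Y$ whenever
$S\in\Gamma$ implements $\beta_n$.

\begin{lemma}\label{l.Y}
There are a linearly polarized $g$, a unitary $Y$ of type $g$, and a unit
vector $\Psi$ of bounded energy such that
$\|\overline\pi(Y)\Omega-\Omega\|\leq1/4$ in the associated representation.
\end{lemma}
\begin{proof}
Let $h\in\Cc_1(\RR^4)$ be linearly polarized and let $X\doteq\pi(V(1,h))$,
which is of type $h$. The algebra $\Nc\doteq\Gamma''$ is stable under the
adjoint actions of $X$ and $U$. By Borchers' theorem there are unitaries
$U_0(x)\in\Nc$ inducing the translations on $\Nc$, and the center $\Zc$ of
$\Nc$ commutes with $U$. Fix $y\neq0$ and put
\[
Y_0\doteq XU_0(y)X^*\,U_0(y)^*\in\Nc\,.
\]
Its adjoint action on $\Nc$ agrees with that of $XX(y)^*$. So $Y_0$ is of type
$h'\doteq h-h_y$, and $Y_0(x)\in\Nc$ is of type $h'_x$. The group commutator of
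$Y_0^*$ and $Y_0(x)$ is of type $0$, so it lies in $\Zc$. Let $Z$ be the
projection given by Lemma~\ref{l.cont} for $Y_0$, and choose $E$ and a unit
vector $\Psi\in\Pi_EZ\Hc$. For small $x\neq0$ the unitary
$Y\doteq Y_0^*Y_0(x)$, of type $g\doteq h'_x-h'$, satisfies
$\|(Y-1)\Pi_EZ\|\leq1/4$. The first inequality in \eqref{e.mean} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Suppose that $\pi\beta_m$ fails to be disjoint from some positive energy
representation. We must show that $m$ is radiative.

Let $\pi$ satisfy (L). Choose $g$, $Y$ and $\Psi\in\Pi_E\Hc$ as in
Lemma~\ref{l.Y}, and fix $s$. By Lemma~\ref{l.inner}(i), where now $Z=1$, for
all small $|t|$ the automorphism $\beta_n$, $n\doteq m^{s,t}$, is implemented
by some $T\in\Gamma$ with $\|(T-1)\Pi_E\|\leq1/4$. One has
$T^*T(x)=\sigma(x)T(x)T^*$ with phase factors $\sigma(x)$. By (L), each
$\alpha_L$ extends to an automorphism of $\Mc$. It maps $T$ to some
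$T_L\in\Gamma$ implementing $\beta_{n_L}$, and $T(x)$ to $T_L(Lx)$. Hence
\be\label{e.sigma}
T_L^*\,T_L(Lx)=\sigma(x)\,T_L(Lx)\,T_L^*\,.
\ee

We pass to the representation $\overline\pi$, omit this symbol, and denote by
$\Es$ the spectral measure of $\overline U$ on $\Hc_+$, cf.\
Lemma~\ref{l.mean}. Let $\nu_+$ and $\nu_-$ be the spectral measures of the
unit vectors $T\Omega$ and $T^*\Omega$. Since $|\la\Omega,T\Omega\ra|\geq3/4$,
both have mass at least $9/16>1/2$ at the origin. So the functions
\[
h_+(x)\doteq\la\Omega,T^*T(x)\Omega\ra\,,\qquad
h_-(x)\doteq\la\Omega,T(x)T^*\Omega\ra\,,
\]
given by $h_\pm(x)=\int d\nu_\pm(p)\,e^{\pm ipx}$, are invertible in $\Bc_\pm$
by the Neumann series. Moreover, $h_+=\sigma h_-$. If $\Xi\in\Hc_+$ is any
invariant vector, \eqref{e.sigma} gives
\[
\la\Xi,T_L^*T_L(Lx)\,\Xi\ra\,/\,h_+(x)
=\la\Xi,T_L(Lx)T_L^*\,\Xi\ra\,/\,h_-(x)\,.
\]
The left hand side lies in $\Bc_+$ and the right hand side in $\Bc_-$. So both
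are equal to their value $\|\Xi\|^2$ at $x=0$. This means that, for all Borel
sets $B$,
\be\label{e.cov}
\|\Es(B)T_L\Xi\|^2=\|\Xi\|^2\,\nu_+(L^{-1}B)\,,\qquad
\|\Es(B)T_L^*\Xi\|^2=\|\Xi\|^2\,\nu_-(L^{-1}B)\,.
\ee

In particular, $\Xi_L\doteq\Es(\{0\})T_L\Omega$ satisfies
$9/16\leq\|\Xi_L\|^2\leq1$. We apply Lemma~\ref{l.fact} to $T_L$, $Y$, $\Xi_L$
and $\Omega$. Since $\la\Es(\{0\})T_L^*\Xi_L,\Omega\ra=\|\Xi_L\|^2$, the
constant appearing there obeys
\[
|c|\geq\|\Xi_L\|^2-\|Y\Omega-\Omega\|\geq1/4\,,
\]
uniformly in $L$. Relations \eqref{e.fact} and \eqref{e.cov} and the
Cauchy-Schwarz inequality now yield
\[
|\la n_L,1_B\,g\ra|^2\leq16\,\nu_-(L^{-1}B)\,\|\Es(B)Y\Omega\|^2\,,
\qquad B\subset C\,.
\]
By Lemma~\ref{l.lor}, $n=m^{s,t}$ is radiative. By Lemma~\ref{l.diff}, so is
$m$.

Finally, let $\pi$ be based on a vacuum state. Its GNS representation $\pi_0$
satisfies (L). By Lemma~\ref{l.inner}(ii), $\pi_0\beta_{m^{s,t}}$ is equivalent
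to $\pi_0$ for each $s$ and all small $|t|$. So $m^{s,t}$ is radiative by the
case already treated, and Lemma~\ref{l.diff} applies again.
\end{proof}

\section{Vacuum representations}
\label{sec5}

Let $\omega$ be a vacuum state with GNS vector $\Omega\in\Hc$; we omit the
symbol of the representation. Suppose that $\beta_u$, $u\in\Kc$, is implemented
by a unitary $T$. Lemma~\ref{l.fact} applies with $\Xi=\Omega$, $Y=V\in\Gf_0$
and $c=\la T^*\Omega,\Omega\ra\,\omega(V)$. Since $\Omega$ is cyclic and
$T^*\Omega\neq0$, it shows that $\la T^*\Omega,\Omega\ra\neq0$. Let $R_u$ be the
multiple of $T^*$ with vacuum expectation value $1$, which is unique by
irreducibility, and let $\Omega_u\doteq R_u\Omega$. Then, for $V\in\Gf_0$,
\be\label{e.coh}
\la\Omega_u,V\Omega\ra=\omega(V)\,e^{\la u,\gamma(V)\ra}\,,\qquad
\la\Es(C)\Omega_u,V\Omega\ra=\omega(V)\,\la u,\gamma(V)\ra\,.
\ee

\begin{lemma}\label{l.all}
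Let $n\in M(\RR^4)$ be radiative, $\|n\|\neq0$, and let $\beta_n$ be unitarily
implemented. There is a bounded linear map $J:\Kc\to\Hc$ such that
\be\label{e.J}
\la Ju,V\Omega\ra=\omega(V)\,\la u,\gamma(V)\ra\,,\qquad V\in\Gf_0\,.
\ee
Moreover, $\|\omega\beta_u-\omega\|\leq2\|Ju\|$, and $\beta_u$ is unitarily
implemented for all $u\in\Kc$.
\end{lemma}
\begin{proof}
Let $D$ be the set of $u\in\Kc$ for which there is a vector $Ju$ satisfying
\eqref{e.J}. As $\Omega$ is cyclic and $\omega$ is invariant, $D$ is a
Poincar\'e invariant complex subspace, and $J$ is a closed operator which
intertwines the representations of the Poincar\'e group. By \eqref{e.coh},
$n\in D$.

Both helicity components of $n$ are non-zero. Indeed, on the ray through
$k\in C$ they are given by $r\mapsto\epsilon\,\hat n(rk)$ and
$r\mapsto\overline\epsilon\,\hat n(rk)$, $r>0$, where $\epsilon$ is a circular
polarization vector for $k$. These functions are entire in $r$. If one of them
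vanishes for $r>0$, it vanishes for $r<0$, and then the other one vanishes
because $\hat n(-p)=\overline{\hat n(p)}$.

It follows that $D$ is dense. The selfadjoint operator $J^*J$ is affiliated
with the commutant of the Poincar\'e transformations on $\Kc$, which is
two-dimensional. So $J$ is bounded and $D=\Kc$.

Consider the functional
$\omega_u'(A)\doteq\la Ju,A\Omega\ra+\la\Omega,AJu\ra$, whose norm is at most
$2\|Ju\|$. By \eqref{e.J}, $\omega_u'(V)=i\varphi_u(\gamma(V))\,\omega(V)$.
Thus, on the linear span of $\Gf_0$,
\[
\omega\beta_u-\omega=\int_0^1\! dr\;\omega_u'\,\beta_{ru}\,,
\]
which proves the bound. Hence $\beta_u$ is implemented for small $\|u\|$, and
by taking powers for all $u$.
\end{proof}

\begin{lemma}\label{l.factor}
Under the assumptions of Lemma~\ref{l.all}, $\omega$ has a free factor.
\end{lemma}
\begin{proof}
We first compute $K(u,v)\doteq\la\Omega_u,\Omega_v\ra$. The vector
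$\Omega_u/\|\Omega_u\|$ represents the state $\omega\beta_u$. As the
representation is irreducible,
\[
\|\Omega_u\|^{-2}=1-\tfrac14\,\|\omega\beta_u-\omega\|^2\,.
\]
This expression is strictly positive, and it is continuous in $u$ by
Lemma~\ref{l.all}. So $u\mapsto\Omega_u$ is locally bounded. By \eqref{e.coh}
it is therefore holomorphic on finite dimensional subspaces, and its derivative
at $0$ is $J$.

Irreducibility and the normalization of $R_u$ imply $R_u^*=R_{-u}$ and
\be\label{e.R}
R_u^*R_v=K(u,v)\,R_{v-u}\,.
\ee
In particular, $K$ vanishes nowhere. Evaluating $R_u^*R_vR_w$ in two ways, we
get
\[
\frac{K(u,v+w)}{K(u,v)}=\frac{K(u-v,w)}{K(-v,w)}\,.
\]
The left hand side is holomorphic in $v$ and the right hand side is
antiholomorphic. So both are equal to their value $K(u,w)$ at $v=0$. Thus
$K(u,\,\cdot\,)$ is a holomorphic character, and
$K(u,v)=e^{\la\Omega_u,Jv\ra}$. By hermiticity also
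$K(u,v)=e^{\la Ju,\Omega_v\ra}$. Differentiating the latter equality at $v=0$
and using $\la Ju,\Omega\ra=0$, we obtain $\la\Omega_u,Jv\ra=\la Ju,Jv\ra$.
Hence
\be\label{e.K}
K(u,v)=e^{\la Ju,Jv\ra}\,.
\ee

Now let $V,V'\in\Gf_0$, $g=\gamma(V)$ and $g'=\gamma(V')$. The relation
$V^*R_w=e^{-i\varphi_w(g)}R_wV^*$ and \eqref{e.coh} give
\[
\la V\Omega,R_wV'\Omega\ra=\omega(V^*V')\,e^{\la g,w\ra-\la w,g'\ra}\,.
\]
Choose $\lambda>0$ with $\lambda\|J\|^2\leq1$. By \eqref{e.R} and \eqref{e.K},
the vectors $\Phi_V\doteq e^{-\lambda\|g\|^2}R_{-\lambda g}V\Omega$ have the
scalar products
\[
\la\Phi_V,\Phi_{V'}\ra=\omega(V^*V')\,
e^{\lambda^2\la Jg,Jg'\ra-2\lambda\la g,g'\ra}\,.
\]
The kernel $\lambda\la g,g'\ra-\lambda^2\la Jg,Jg'\ra$ is of positive type,
hence so is its exponential. Multiplying by this exponential, we conclude from
Schur's product theorem that $\omega(V^*V')\,e^{-\lambda\la g,g'\ra}$ is a
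kernel of positive type. In view of \eqref{e.free}, this says that
$\omega'\doteq\omega/\omega_\lambda$ is a normalized positive definite function
on $\Gf_0$, i.e.\ a state on $\Vf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.vac}]
(i) Necessity is contained in Theorem~\ref{t.main}. For sufficiency let
$\omega=\omega_\lambda\,\omega'$ on $\Gf_0$, let $(\pi',\Omega')$ be the GNS
data of $\omega'$, and let $\Omega_F$ be the Fock vacuum. In the representation
$V\mapsto\pi_\lambda(V)\otimes\pi'(V)$, the states $\omega$ and $\omega\beta_m$
are given by the vectors $\Omega_F\otimes\Omega'$ and
$W(m/\sqrt\lambda)\Omega_F\otimes\Omega'$. These are not orthogonal, so the
two pure states have norm distance less than $2$.

(ii) Suppose that $\beta_m\neq\mathrm{id}$ and that $\pi\beta_m$ fails to be
disjoint from some positive energy representation. By Theorem~\ref{t.main},
$m$ is radiative, and $\|m\|\neq0$ because $\varphi_m\neq0$. For small
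$t\neq0$, the element $n=m^{1,t}$ has the same two properties, and $\beta_n$ is
implemented in the GNS representation of $\omega$ by Lemma~\ref{l.inner}(ii).
By Lemma~\ref{l.factor}, $\omega$ has a free factor, contrary to the
assumption.
\end{proof}

\section{Examples}
\label{sec6}

We show now that several conceivable strengthenings of Theorem~\ref{t.main}
are false. In this section $m$ is a smooth gauge bridge, and $W$ denotes the
Weyl operators over the respective one-particle space.

\medskip
The first example is taken from \cite[Sect.~3]{Gauss}, cf.\ also \cite{Cones}.
On the Fock space over $L^2(C,\mu)\otimes\CC^3$ put
$\pi(V(a,g))\doteq W(a\,\hat{\bm g})$, where $\bm g$ is the spatial part of
$g$. This representation has positive energy. It is irreducible, since the
spatial parts of the functions $g=(-\bm\nabla\bm h,\partial_0\bm h)$, with
real test functions $\bm h$, are dense in the one-particle space. As
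$\hat g^0=\bm p\,\hat{\bm g}/|\bm p|$ on $C$, the unitary
$W(\hat m^0\bm p/|\bm p|-\hat{\bm m})$ implements $\beta_m$. So Lorentz
symmetry cannot be omitted from (L), nor from the vacuum state in (V). The
direct sum of all $\pi\alpha_L$, $L\in\Lor$, is equivalent to its Lorentz
transforms, and $\beta_m$ is implemented there as well. So factoriality cannot
be omitted from (L).

\medskip
The second example is a generalized free field. It relies on the familiar
interpretation of such fields as restrictions of free fields in five
dimensions, cf.\ \cite{DuRe}.

\begin{lemma}\label{l.gff}
There is a vacuum representation $\pi$ with the following property. For each
smooth $m\in M(\RR^4)$ and each $\ell>0$ there is a unitary $T\in\pi(\Vf)''$
such that $T\pi(V(a,g))T^*=\pi\beta_m(V(a,g))$ whenever $(x-y)^2<\ell^2$ for all
$x\in\supp m$ and $y\in\supp g$.
\end{lemma}
\begin{proof}
Let $\la\,\cdot\,,\cdot\,\ra_\kappa$ and $\Delta_\kappa$ be defined as in
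Sect.~\ref{sec2}, with $C$ replaced by the shell of mass $\kappa>0$. As
one-particle space we take the functions $u$ on the open forward cone with
$p\,u(p)=0$ and scalar product
$(u,v)\doteq\int_0^\infty d\kappa\,\la u,v\ra_\kappa$. The functions
$\widehat{\delta f}$ are dense in it, so $\pi(V(a,g))\doteq W(a\hat g)$ is an
irreducible vacuum representation.

Let $\chi$ be a real, even test function on $\RR$ which equals $1$ on
$[-\ell,\ell]$ and has integral $0$. Then
$\chi(z)=\int_0^\infty d\kappa\,b(\kappa)\cos\kappa z$ with a real Schwartz
function $b$ satisfying $b(0)=0$. Put
\[
u(p)\doteq b(\kappa)\big(\hat m(p)-\kappa^{-2}(p\,\hat m(p))\,p\big)\,,
\qquad\kappa=\sqrt{p^2}\,.
\]
One has $p\,u(p)=0$, and
$-\overline u\,u=b(\kappa)^2(-\overline{\hat m}\,\hat m
+\kappa^{-2}|p\,\hat m|^2)$ is integrable since $b(0)=0$. The unitary
$T\doteq W(-u)$ multiplies $W(\hat g)$ under its adjoint action by
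$e^{2i\,\mathrm{Im}(u,\hat g)}$, where
\[
2\,\mathrm{Im}\,(u,\hat g)=\int\! dxdy\;m^\nu(x)\,\Delta^\chi(x-y)\,g_\nu(y)\,,
\qquad\Delta^\chi\doteq\int_0^\infty\! d\kappa\,b(\kappa)\,\Delta_\kappa\,.
\]
It remains to show that $\Delta^\chi=\Delta$ in the region $x^2<\ell^2$. The
distribution
\[
(x,z)\mapsto\int_0^\infty\! d\kappa\,b(\kappa)\cos(\kappa z)\,
\Delta_\kappa(x)-\Delta(x)
\]
depends smoothly on $z$ and solves the five-dimensional wave equation, with
Cauchy data $0$ and $\delta(\bm x)(\chi(z)-1)$ at $x_0=0$. By finite
propagation speed it vanishes for $|x_0|+|z|<\ell$. So $\Delta^\chi-\Delta$
vanishes for $|x_0|<\ell$, and by Lorentz invariance for $x^2<\ell^2$.
\end{proof}

Since $\ell$ is arbitrary, $\pi\beta_m$ and $\pi$ are unitarily equivalent on
the algebra of each bounded region. Thus the local disjointness found for the
free field in \cite{Gauss} does not persist in general.

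\medskip
Next, take the straight bridge of \cite[Eq.~(2.10)]{III} with smooth
$\vartheta$. Its support consists of points $x=(1-r)x_1+rx_2$, $0\leq r\leq1$,
where $x_1,x_2$ lie in the supports of the two charges and
$x_1-x_2=c_1-c_2$. If $y$ is spacelike to both charges, then
\[
(x-y)^2=(1-r)(x_1-y)^2+r(x_2-y)^2-r(1-r)(c_1-c_2)^2
\leq\tfrac14\,|(c_1-c_2)^2|\,.
\]
So for large $\ell$ a single unitary $T\in\pi(\Vf)''$ reproduces the action of
$\beta_m$ on all generators localized spacelike to the charges. These include
the flux operators by which Gauss' law is expressed in
\cite[Eq.~(2.17)]{III}. Hence that law by itself does not prevent
implementation in a vacuum representation.

\section{Conclusions}
\label{sec7}

We have shown that the gauge bridges of \cite{III} cannot be created by any
unitary operator in a physical representation of the universal algebra,
irrespective of the dynamics. They lead to representations in which no
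non-trivial translation is implemented. The obstruction comes from the
interplay of positive energy and Lorentz symmetry: the null rotations are
incompatible with a longitudinal massless mode of finite norm. In the absence
of a free factor, not even radiative shifts of the field are implemented.

\medskip
For gauge bridges this settles the implementation problem in all physical
representations, and for vacuum representations it settles it for all
$m\in M(\RR^4)$. We have not classified the other physical representations in
which radiative shifts are implemented, beyond the necessary condition in
Theorem~\ref{t.vac}(ii). Thermal representations are not covered by our
arguments. Nor do the results restrict operations which create dynamical
charged pairs, since these need not shift the field by a classical solution.

\medskip
Let us finally comment on related work. For Gaussian states the question which
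shifts can be realized in a given representation is classical; see \cite{Ro}
for coherent photon states and \cite{CCS} for a recent general treatment.
Theorem~\ref{t.vac} goes in the opposite direction, since it infers a Gaussian
factor from one implementable shift. In this respect it resembles the
Jost-Schroer theorem and its algebraic version by Mund \cite{Mu}, whose
hypotheses are different. Continuity on states of bounded energy, as in
Lemma~\ref{l.cont}, is closely related to the cross condition studied by
Grundling and Neeb \cite{GrNe}.

\end{document}
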